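\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\impl}{\supset}
\newcommand{\seq}[2]{#1\Rightarrow #2}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\Sum}{\mathsf{Sum}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\PTIME}{\textsf{P}}
\newcommand{\coNP}{\textsf{coNP}}

\begin{document}
\title{A Treewidth Threshold for Proof Search in Intuitionistic Implication Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Provability in intuitionistic implication logic, or inhabitation in the simply-typed lambda-calculus, is \PSPACE-complete. We determine how its complexity depends on the treewidth of the graph linking the atoms that occur in a common hypothesis. For every fixed treewidth the problem is decidable in linear time, in contrast with quantified Boolean formulas. The dependence on the treewidth $k$ is a tower of exponentials of height $k+5$, and height $k-3$ is impossible unless $\PTIME=\PSPACE$. In fact there is a sharp threshold: sequents of size $n$ are decided in quadratic time up to treewidth $\log^*n-6$, while the problem is \PSPACE-complete at pathwidth $\log^*n+2$. The algorithm extends to conjunction and absurdity, and to deciding whether a type has finitely many normal inhabitants. We also locate the threshold for the number of atoms. It is again $\log^*n$ up to an additive constant, but just above it the problem is \coNP-complete.
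\end{abstract}

\section{Introduction}

A hypothesis, once assumed, stays available for the rest of a proof. The search for an intuitionistic proof can therefore use its context as a memory, writing on it in one part of a sequent and reading from it in another. This is why implication alone gives a \PSPACE-complete logic \cite{Sta79}, one that has been proposed as the counterpart of SAT for that class \cite{SUZ25}. How much of this hardness remains when the parts of the sequent have few atoms in common?

The usual measure of such sharing is treewidth, and the known results point in opposite directions. SAT is solvable in linear time for each fixed treewidth (see \cite{SS10}). Quantified Boolean formulas (QBF) remain \PSPACE-complete at constant pathwidth \cite{AO14}, and full intuitionistic logic does so with just two atoms \cite{Ryb06}. For implication, Diego's theorem \cite{Die66} gives tractability when the \emph{total} number of atoms is fixed. But a sequent of small treewidth may have any number of atoms. A branch of the search may cross a small separator again and again, each time with a larger context, so there is no evident bound on what the two sides tell each other. To the best of our knowledge, neither a polynomial algorithm nor a hardness result was known for unboundedly many atoms and fixed treewidth.

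We settle this question, and determine the growth of the complexity with the treewidth up to an additive constant in the height of a tower. Let $\tow(h)=1$ for $h\le0$ and $\tow(h+1)=2^{\tow(h)}$ for $h\geq0$, and let $\log^*n$ be the least $h\ge0$ with $\tow(h)\ge n$. For sequents of size $n$, the results are:
\begin{enumerate}
\item Provability at treewidth $k$ is decidable in time $O(\tow(k+5)\cdot n)$ (Theorem~\ref{thm:upper}).
\item Provability is \PSPACE-complete at pathwidth $\log^*n+2$ (Theorem~\ref{thm:lower}).
\item For each fixed $c\geq2$, provability with at most $\log^*n+c$ atoms is \coNP-complete (Theorem~\ref{thm:atoms}).
\item Finiteness of the set of normal inhabitants is decidable in linear time for each fixed treewidth (Theorem~\ref{thm:finite}).
\end{enumerate}

The algorithm does not follow individual branches of the search. It replaces one side of a separator by a finite object that accounts for all searches that may ever enter that side. The two facts making this possible, Diego's theorem and interpolation, are classical; we prove them in the quantitative form we need. For the lower bound, we show that $h+1$ atoms suffice to write $\tow(h)$ short formulas that behave as independent memory cells.

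Section~\ref{sec:background} fixes the logic and the width of a sequent. Section~\ref{sec:summaries} develops the finite representation of contexts and the algorithm. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:applications} treats other connectives, few atoms and type finiteness. Section~\ref{sec:final} discusses related and future work.

\section{Background}\label{sec:background}

\subsection{Implication logic and its models}

Letters $p,q,r,s$ range over atoms. Unless stated otherwise, formulas are built from atoms by $\impl$, which associates to the right. Every formula has a unique form $B_1\impl\cdots\impl B_m\impl p$; the $B_i$ are its \emph{premises} and $p$ is its \emph{target}. For a finite set $\Theta$, we write $\Theta\impl p$ for a formula with the members of $\Theta$ as premises. A formula is \emph{over} $X$ if its atoms belong to $X$.

A sequent $\sigma=(\seq\Gamma A)$ has a finite set $\Gamma$ of hypotheses and a goal $A$. Its \emph{size} is the number of occurrences of atoms and connectives. We write $\Gamma\vdash A$ for intuitionistic provability. Give each hypothesis a variable. Then $\Gamma\vdash A$ iff $\sigma$ has an \emph{inhabitant}, that is, a long normal term typed by
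\[
\frac{\Gamma,x:B\vdash t:C}{\Gamma\vdash\lambda x^B.t:B\impl C}\;\mathit{Abs}
\qquad
\frac{(x:B_1\impl\cdots\impl B_m\impl p)\in\Gamma\qquad\Gamma\vdash t_i:B_i\ \ (1\le i\le m)}{\Gamma\vdash x\,t_1\cdots t_m:p}\;\mathit{App}
\]
(see \cite{Hin97,SU06}). A term formed by $\mathit{App}$ is called an \emph{application}, also when $m=0$.

We use soundness and completeness for finite Kripke models \cite{SU06}. Forcing is written $w\Vdash A$ and is persistent upwards. A world \emph{refutes} a formula if it does not force it. Notice that $w$ refutes $\Theta\impl p$ iff some $v\ge w$ forces all of $\Theta$ and refutes $p$.

\subsection{The width of a sequent}

\begin{definition}[Width]
A \emph{decomposition} of $\seq\Gamma A$ is a finite tree with a set $X_t$ of atoms, a \emph{bag}, at each node $t$, such that:
\begin{enumerate}
\item each formula of $\Gamma\cup\{A\}$ is over some bag;
\item for each atom, the nodes whose bags contain it form a connected set.
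\end{enumerate}
Its width is $\max_t|X_t|-1$. The \emph{treewidth} of the sequent is the least width of a decomposition. The \emph{pathwidth} is the least width of a decomposition whose tree is a path.
\end{definition}

These are the usual treewidth and pathwidth of the graph joining two atoms when they occur in the same formula of $\Gamma\cup\{A\}$. For clause sets, this is the primal graph. Sequents with other connectives are treated in the same way.

\begin{example}
A sequent with $k$ atoms has treewidth less than $k$. The hypotheses $(p_i\impl q_i)\impl q_{i-1}$, for $1\le i\le m$, with goal $q_0$, have $2m+1$ atoms but pathwidth $2$.
\end{example}

Running times refer to the unit-cost random access machine, with atoms given as numbers. We use Bodlaender's theorem \cite{Bod96}: in time $2^{O(k^3)}n$ one can either find a tree decomposition of width at most $k$, with $O(n)$ nodes, of an $n$-vertex graph, or report that there is none.

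\section{Finite representation of contexts}\label{sec:summaries}

The first subsection represents the formulas over a set of atoms in one finite model. The second shows that such formulas capture all that a context contributes across a separator. The third derives the algorithm.

\subsection{A finite model for finitely many atoms}

The following is a redundant but easily counted variant of the models in \cite{dB75,Urq74}.

\begin{definition}[The model $U(X)$]
Let $X$ be a finite set of atoms. The worlds of $U(X)$ are generated inductively: $u=(F_u,S_u)$ is a world if $\emptyset\ne F_u\subseteq X$ and $S_u$ is a set of worlds $v$ with $F_v\subsetneq F_u$. The order is the reflexive and transitive closure of ``$u<v$ if $v\in S_u$''. For $p\in X$, we put $u\Vdash p$ iff $p\notin F_u$.
\end{definition}

Notice that $u<v$ implies $F_v\subsetneq F_u$, so this is a Kripke model.

\begin{example}
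$U(\{p,q\})$ has six worlds. One of them is $(\{p,q\},\{v\})$ with $v=(\{q\},\emptyset)$. It forces $(p\impl q)\impl p$ and refutes $p$, so it refutes Peirce's law.
\end{example}

\begin{lemma}[Completeness of $U(X)$]\label{lem:complete}
Let $\Gamma$ and $A$ be over $X$. Then $\Gamma\vdash A$ iff every world of $U(X)$ that forces $\Gamma$ forces $A$.
\end{lemma}
\begin{proof}
``Only if'' is soundness. For ``if'', suppose $\Gamma\nvdash A$, and take a finite model with a world $w_0$ forcing $\Gamma$ and refuting $A$. Call a world \emph{critical} if, for some $p\in X$, it is maximal among the worlds refuting $p$. By finiteness and persistence, for formulas over $X$ and any world $w$,
\begin{equation}\label{eq:critical}
w\nVdash\Theta\impl p\quad\text{iff}\quad\text{some critical $v\ge w$ forces $\Theta$ and refutes $p$.}
\end{equation}
For critical $v$, let $F(v)$ be the set of atoms of $X$ that it refutes, and put
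\[
\hat v:=\bigl(F(v),\{\hat v'\mid v'\text{ critical},\ v'>v\}\bigr).
\]
This is a world of $U(X)$, because $F(v)\neq\emptyset$ and $v'>v$ implies $F(v')\subsetneq F(v)$. The worlds $\geq\hat v$ are exactly the $\hat v'$ with $v'\geq v$ critical. Hence induction on formulas, using (\ref{eq:critical}), shows that $v$ and $\hat v$ force the same formulas over $X$. By (\ref{eq:critical}) again, some critical $v\ge w_0$ refutes $A$. Then $\hat v$ forces $\Gamma$ and refutes $A$.
\end{proof}

\begin{lemma}[Size of $U(X)$]\label{lem:size}
If $|X|=d$, then $U(X)$ has at most $\tow(d+2)$ worlds.
\end{lemma}
\begin{proof}
Let $s(d)$ be the number of worlds; $s(0)=0$ and $s(1)=1$. Suppose $|X|=d+1$. A world with $F_u\ne X$ belongs to some $U(X\setminus\{p\})$, so there are at most $(d+1)s(d)$ of these. A world with $F_u=X$ is determined by a set of them. Thus $s(d+1)\le2^{(d+1)s(d)+1}$.

We prove $(d+2)s(d)\le\tow(d+2)$. This holds for $d\le1$. Assume it for some $d\ge1$, and put $T=\tow(d+2)$. Since $T/(d+2)\ge1+\log_2(d+3)$, we get
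\[
\log_2\bigl((d+3)s(d+1)\bigr)\le\log_2(d+3)+1+\tfrac{d+1}{d+2}\,T\le T.\qedhere
\]
\end{proof}

Let $\val C_X$ be the set of worlds of $U(X)$ forcing $C$. By Lemma~\ref{lem:complete}, formulas over $X$ are provably equivalent iff they have the same value $\val\cdot_X$. Moreover, $\val{B\impl C}_X$ is computed from $\val B_X$ and $\val C_X$ in time polynomial in $|U(X)|$.

\begin{definition}[Representatives]
The list $L(X)$ starts with the atoms of $X$. As long as it has members $B,C$ such that $B\impl C$ has a value not yet in the list, such an implication is appended. It is stored as a pair of pointers to $B$ and $C$.
\end{definition}

By induction on formulas, every formula over $X$ is equivalent to a member of $L(X)$. By Lemma~\ref{lem:size}, the list has at most $\tow(|X|+3)$ members, and it is built in time polynomial in that bound.

\subsection{Summaries}

The next lemma is interpolation for implication (cf.~\cite{Ren89}), proved by Maehara's method. The interpolant is a set because conjunction is not available.

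\begin{lemma}[Interpolation]\label{lem:interp}
If $\Gamma,\Delta\vdash A$, there is a finite set $\Theta$ such that $\Gamma$ proves every member of $\Theta$, $\Theta,\Delta\vdash A$, and every atom of $\Theta$ occurs both in $\Gamma$ and in $\Delta\cup\{A\}$.
\end{lemma}
\begin{proof}
By induction on an inhabitant, for all divisions of the hypotheses into two parts.

Case $\mathit{Abs}$, with $A=B\impl C$. Use the induction hypothesis with $B$ added to $\Delta$.

Case $\mathit{App}$, with $A=p$ and head hypothesis $H=B_1\impl\cdots\impl B_m\impl p$. If $H\in\Delta$, take the union of the sets obtained for $\Gamma,\Delta\vdash B_i$. If $H\in\Gamma$, use the induction hypothesis with the two parts exchanged. It gives sets $\Theta_i$, provable from $\Delta$, with $\Theta_i,\Gamma\vdash B_i$. Their atoms are common to $\Delta$ and $\Gamma$, since the atoms of $B_i$ occur in $H$. Take $\Theta:=\{(\bigcup_i\Theta_i)\impl p\}$, noting that $p$ occurs both in $H$ and in $A$.
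\end{proof}

\begin{definition}[Summary]
For any $\Gamma$, put $\Sum_X(\Gamma):=\{C\in L(X)\mid\Gamma\vdash C\}$.
\end{definition}

\begin{lemma}[Replacement]\label{lem:replace}
Suppose $X$ contains all atoms common to $\Gamma$ and $\Delta\cup\{A\}$. Then $\Gamma,\Delta\vdash A$ iff $\Sum_X(\Gamma),\Delta\vdash A$.
\end{lemma}
\begin{proof}
``If'' is by cut. For ``only if'', every member of the set $\Theta$ of Lemma~\ref{lem:interp} is over $X$ and provable from $\Gamma$. It is therefore equivalent to a member of $\Sum_X(\Gamma)$.
\end{proof}

\begin{example}
Let $\Gamma=\{(p\impl r)\impl s,\ q\impl r\}$ and $X=\{p,q,s\}$. The summary is equivalent to $(p\impl q)\impl s$: this formula follows from $\Gamma$, and substituting $q$ for $r$ shows that nothing more does. So a summary records not only which atoms a context can deliver, but also what the other side may assume while answering its requests.
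\end{example}

\subsection{Proof search along a decomposition}

\begin{theorem}[Linear time]\label{thm:upper}
Provability of sequents of size $n$ and treewidth $k$ is decidable in time $O(\tow(k+5)\cdot n)$.
\end{theorem}
\begin{proof}
Let the sequent be $\seq\Gamma A$. Try the widths $0,1,\ldots$ in turn, skipping a width if some formula has too many atoms for it. Bodlaender's algorithm then gives a decomposition of width $k$ with $O(n)$ nodes in time $2^{O(k^3)}n$.

Root the tree at a node $t_0$ such that $A$ is over $X_{t_0}$. Assign each hypothesis to a node whose bag contains its atoms. (For each of its atoms take the node nearest to the root containing it; the deepest of these nodes will do.) Let $\Lambda_t$ be the set of hypotheses assigned to $t$, and $\Gamma_t$ the set of those assigned to the subtree at $t$. For $t\ne t_0$, let $Y_t$ be the intersection of $X_t$ with the bag of its parent, and put $\Sigma_t:=\Sum_{Y_t}(\Gamma_t)$.

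Let $t$ have children $t_1,\ldots,t_m$, and let $C$ be over $X_t$. We claim that
\begin{equation}\label{eq:dp}
\Gamma_t\vdash C\quad\text{iff}\quad\Lambda_t,\Sigma_{t_1},\ldots,\Sigma_{t_m}\vdash C.
\end{equation}
Indeed, replace the sets $\Gamma_{t_i}$ by $\Sigma_{t_i}$ one at a time. An atom of $\Gamma_{t_i}$ lies in a bag of the subtree at $t_i$. An atom of $C$, of $\Lambda_t$, or of $\Gamma_{t_j}$ or $\Sigma_{t_j}$ for $j\neq i$, lies in a bag outside that subtree. By connectedness, an atom of both kinds is in $Y_{t_i}$. So Lemma~\ref{lem:replace} justifies each replacement.

All formulas on the right of (\ref{eq:dp}) are over $X_t$. Let $E_t$ be the intersection of the values in $U(X_t)$ of the hypotheses displayed there. By Lemma~\ref{lem:complete},
\[
\Sigma_t=\{C\in L(Y_t)\mid E_t\subseteq\val C_{X_t}\}\quad(t\neq t_0),
\qquad
\Gamma\vdash A\ \text{ iff }\ E_{t_0}\subseteq\val A_{X_{t_0}}.
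\]
The algorithm evaluates these equations from the leaves to the root.

Put $K=\tow(k+4)$. Every model and list involved has size at most $K$ and is built in time $K^{O(1)}$. For $Y\subseteq X_t$, the values in $U(X_t)$ of all members of $L(Y)$ are obtained in one pass through that list. Thus each node, each edge of the tree and each symbol of the sequent costs $K^{O(1)}$. Both $K^{O(1)}$ and $2^{O(k^3)}$ are $O(\tow(k+5))$.
\end{proof}

\section{The lower bound}\label{sec:lower}

The usual encodings of QBF \cite{Sta79,SU06} record the value of a Boolean variable by assuming an atom. That atom must be visible both where it is assumed and where it is tested, which makes the width large. We replace all these atoms by formulas over a very small common set of atoms.

\subsection{Independent formulas}

\begin{definition}[Independence]
Formulas $R_1,\ldots,R_N$ over $X$ are \emph{independent} if there is a finite model $E$ over $X$ with worlds $e_1,\ldots,e_N$ such that $e_i\Vdash R_j$ iff $i\ne j$.
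\end{definition}

Independent formulas can be given any persistent truth values, at the price of placing $E$ on top of the model.

\begin{lemma}[Prescribing truth values]\label{lem:prescribe}
Let $R_1,\ldots,R_N$ be independent, as witnessed by $E$. Let $P$ be a finite poset and $\mu$ a monotone map from $P$ to subsets of $\{1,\ldots,N\}$. There is a model on the disjoint union of $P$ and $E$, extending the order of $P$ and the model $E$, in which $E$ is upward closed and
\[
w\Vdash R_j\quad\text{iff}\quad j\in\mu(w)\qquad(w\in P).
\]
\end{lemma}
\begin{proof}
For $w\in P$ and $v\in E$, put $w<v$ iff $v\ge e_i$ for some $i\notin\mu(w)$. The order is transitive because $\mu$ is monotone. Let $w\in P$ force an atom of $X$ iff all worlds of $E$ above $w$ do. This valuation is persistent.

The same equivalence then holds for every formula $\Theta\impl p$ over $X$. One direction is persistence. For the other, let $v\ge w$ force $\Theta$ and refute $p$. Some $v'\ge v$ in $E$ refutes $p$, by the choice of valuation, and it still forces $\Theta$. So $v'$ refutes $\Theta\impl p$.

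Hence $w\Vdash R_j$ iff $e_i\Vdash R_j$ for all $i\notin\mu(w)$, that is, iff $j\in\mu(w)$.
\end{proof}

The next construction uses the iterated binary numbering of Frick and Grohe \cite{FG04}, which was adapted to modal logic in \cite{ALM12}. Here one new atom pays for each exponential.

\begin{lemma}[Many independent formulas]\label{lem:indep}
For $N\ge1$ one can compute, in time polynomial in $N$, independent formulas $R_1,\ldots,R_N$ over $\log^*N+1$ atoms, each of size $O(1+\log^2N)$.
\end{lemma}
\begin{proof}
By induction on $N$. For $N=1$, take an atom and a world refuting it.

For $N\ge2$, let $b=\lceil\log_2N\rceil$, so that $\log^*b=\log^*N-1$. Take independent $Q_1,\ldots,Q_b$, witnessed by $E$, a new atom $p$, and distinct subsets $S_1,\ldots,S_N$ of $\{1,\ldots,b\}$. Define
\[
R_j:=\bigl(\{Q_a\mid a\in S_j\}\cup\{Q_a\impl p\mid a\notin S_j\}\bigr)\impl p.
\]
Apply Lemma~\ref{lem:prescribe} to the $Q_a$ and an antichain $P=\{e_1,\ldots,e_N\}$ of new worlds, with $\mu(e_i)=S_i$. Let $p$ be forced exactly on $E$. Then $e_i\Vdash Q_a$ iff $a\in S_i$. Since $e_i$ is the only world $\geq e_i$ refuting $p$, we have $e_i\Vdash Q_a\impl p$ iff $a\notin S_i$. For the same reason, $e_i$ refutes $R_j$ iff it forces all premises of $R_j$. This happens iff $S_i=S_j$, that is, iff $i=j$.

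The maximal size satisfies $z(N)\le b\,(z(b)+3)+1$. By induction $z(N)=O(N)$, and substituting this bound for $z(b)$ gives the stated one.
\end{proof}

\begin{example}
For $N=2$ the construction gives $q\impl p$ and $(q\impl p)\impl p$. Five atoms suffice for $65536$ independent formulas.
\end{example}

Notice that distinct subsets of an independent family have distinct summaries. The number of summaries over $d\geq1$ atoms therefore lies between $\tow(d)$ and $\tow(d+3)$. So the representation of Section~\ref{sec:summaries} necessarily has a tower of states. We now show that no other algorithm avoids the tower, unless $\PTIME=\PSPACE$.

\subsection{Encoding quantified Boolean formulas}

\begin{theorem}[Hardness]\label{thm:lower}
Provability of sequents of size $n$ and pathwidth at most $\log^*n+2$ is \PSPACE-complete under polynomial-time reductions.
\end{theorem}
\begin{proof}
Membership is Statman's theorem \cite{Sta79}. For hardness, let
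\[
\Phi=\mathsf Q_1x_1\cdots\mathsf Q_mx_m\,(c_1\wedge\cdots\wedge c_g)
\]
be a closed QBF with clauses $c_j$ and $m\ge1$. Take independent formulas $R_\ell$, indexed by the $2m$ literals, over a set $X$ of $\log^*(2m)+1$ atoms. Take new atoms $q_0,\ldots,q_{m+g}$. Let $\Gamma$ consist of
\[
\begin{array}{ll}
(R_{x_i}\impl q_i)\impl q_{i-1}\ \text{ and }\ (R_{\neg x_i}\impl q_i)\impl q_{i-1}&\text{if }\mathsf Q_i=\exists,\\[2pt]
(R_{x_i}\impl q_i)\impl(R_{\neg x_i}\impl q_i)\impl q_{i-1}&\text{if }\mathsf Q_i=\forall,\\[2pt]
R_\ell\impl q_{m+j}\impl q_{m+j-1}&\text{for each literal $\ell$ of $c_j$},\\[2pt]
q_{m+g}.
\end{array}
\]
The sequent $\seq\Gamma{q_0}$ is computed in polynomial time and has size $n\ge2m$. The bags $X\cup\{q_{t-1},q_t\}$, for $1\le t\le m+g$, form a path decomposition of width at most $\log^*n+2$. We show that $\Gamma\vdash q_0$ iff $\Phi$ is true.

A \emph{position} is a set $\alpha$ containing one literal for each of $x_1,\ldots,x_{|\alpha|}$. It is \emph{total} if $|\alpha|=m$. It is \emph{winning} if $\Phi$ becomes true when these variables are fixed according to $\alpha$, and \emph{losing} otherwise. Put $R_\alpha=\{R_\ell\mid\ell\in\alpha\}$.

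``If''. We prove $\Gamma,R_\alpha\vdash q_{|\alpha|}$ for winning $\alpha$, by downward induction on $|\alpha|$. If $\alpha$ is total, it meets every clause, and we derive $q_{m+g},q_{m+g-1},\ldots,q_m$ in turn. Suppose $|\alpha|=i-1<m$. The induction hypothesis gives $\Gamma,R_\alpha\vdash R_\ell\impl q_i$ for one literal $\ell$ of $x_i$ if $\mathsf Q_i=\exists$, and for both if $\mathsf Q_i=\forall$. The corresponding hypothesis yields $q_{i-1}$. The case $\alpha=\emptyset$ is the claim.

``Only if''. Suppose $\Phi$ is false. Let $P$ be the set of positions all of whose initial segments, including the position itself, are losing; order it by inclusion. Then $\emptyset\in P$, and every non-total member of $P$ has a one-step extension in $P$. Apply Lemma~\ref{lem:prescribe} with $\mu(\alpha)=\alpha$. Let the worlds of $E$ force all atoms $q_t$. For $\alpha\in P$, put
\[
\begin{array}{lll}
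\alpha\nVdash q_i&\text{iff }|\alpha|\le i&(0\le i\le m),\\[2pt]
\alpha\nVdash q_{m+j}&\text{iff some total $\beta\supseteq\alpha$ in $P$ falsifies one of }c_{j+1},\ldots,c_g&(0\le j\le g).
\end{array}
\]
The two lines agree on $q_m$, which both make false throughout $P$. The valuation is persistent, $\emptyset$ refutes $q_0$, and $q_{m+g}$ is forced everywhere. For each remaining hypothesis it suffices to check that a world refuting its target refutes one of its premises. Such a world is some $\alpha\in P$.

Case of a hypothesis for $\mathsf Q_i$. Here $|\alpha|\le i-1$. Extend $\alpha$ to $\beta\in P$ with $|\beta|=i-1$. If $\ell$ is a literal of $x_i$ and $\beta\cup\{\ell\}\in P$, this world forces $R_\ell$ and refutes $q_i$; hence $\alpha$ refutes $R_\ell\impl q_i$. Since $\beta$ is losing, this applies to both literals if $\mathsf Q_i=\exists$, and to at least one if $\mathsf Q_i=\forall$.

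Case $R_\ell\impl q_{m+j}\impl q_{m+j-1}$. Some total $\beta\supseteq\alpha$ in $P$ falsifies one of $c_j,\ldots,c_g$. If it falsifies $c_j$, then $\ell\notin\alpha$, and $\alpha$ refutes $R_\ell$. Otherwise $\alpha$ refutes $q_{m+j}$.

So $\emptyset$ forces $\Gamma$ and refutes $q_0$.
\end{proof}

\begin{corollary}[The threshold]\label{cor:threshold}
Provability is decidable in time $O(n^2)$ for sequents of treewidth at most $\log^*n-6$. Unless $\PTIME=\PSPACE$, no algorithm decides sequents of pathwidth $k$ in time $\tow(k-3)\cdot n^{O(1)}$.
\end{corollary}
\begin{proof}
For $n\geq2$ we have $\tow(\log^*n-1)<n$. Use this in Theorems~\ref{thm:upper} and~\ref{thm:lower}, respectively.
\end{proof}

\section{Application: neighbouring inhabitation problems}\label{sec:applications}

\subsection{Other connectives and short hypotheses}

The standard device of naming subformulas, used already in \cite{Sta79}, changes the treewidth by an additive constant only.

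\begin{proposition}[Clausal form]\label{prop:clausal}
A sequent of treewidth $k$ with connectives $\impl,\wedge,\vee,\bot$ can be transformed in linear time into an equiprovable sequent of treewidth at most $k+4$, with an atomic goal and hypotheses of the forms
\[
p,\qquad p\impl q,\qquad p\impl q\impl r,\qquad(p\impl q)\impl r,\qquad p\impl(q\vee r).
\]
The last form is needed only if $\vee$ occurs in the given sequent.
\end{proposition}
\begin{proof}
First replace $\bot$ by a new atom $f$, add $f\impl p$ for every atom $p$, and put $f$ in every bag. Substituting $\bot$ for $f$ turns a proof of the new sequent into a proof of the old one. Conversely, take a rooted countermodel of the new sequent. Its worlds that force $f$ force all formulas concerned. Deleting them changes no truth value elsewhere, and gives a countermodel of the old sequent.

Next take a new atom $[C]$ for each occurrence of a compound subformula $C$, and put $[p]=p$. Replace each hypothesis, and the goal, by its name. Add the following hypotheses:
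\[
\begin{array}{ll}
{[C]}\impl[B]\impl[D],\quad([B]\impl[D])\impl[C]&\text{for }C=B\impl D,\\
{[C]}\impl[B],\quad[C]\impl[D],\quad[B]\impl[D]\impl[C]&\text{for }C=B\wedge D,\\
{[B]}\impl[C],\quad[D]\impl[C],\quad[C]\impl([B]\vee[D])&\text{for }C=B\vee D.
\end{array}
\]
They prove that $[C]$ is equivalent to $C$, and they become theorems when each $C$ is substituted for $[C]$. So provability is unchanged. For each formula of the sequent, choose a bag $X$ containing its atoms. Attach to it the tree of compound subformulas of that formula, with bag $X\cup\{[C],[B],[D]\}$ at $C$. This adds at most $3$ to the width.
\end{proof}

\begin{corollary}[Dichotomy]
Consider a set of connectives among $\impl,\wedge,\vee,\bot$ that contains $\impl$. If it omits $\vee$, provability is decidable in time $O(\tow(k+9)\cdot n)$. If it contains $\vee$, provability is \PSPACE-complete at treewidth $5$.
\end{corollary}
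\begin{proof}
The first part follows from Theorem~\ref{thm:upper}. For the second, apply Proposition~\ref{prop:clausal} to Rybakov's theorem that intuitionistic provability of formulas in two atoms is \PSPACE-complete \cite{Ryb06}.
\end{proof}

Proposition~\ref{prop:clausal} also shows that Theorem~\ref{thm:lower} does not depend on long hypotheses. At treewidth $\log^*n+6$, hardness holds with at most three atom occurrences per hypothesis.

\subsection{Few atoms}

A sequent with at most $\log^*n-5$ atoms is decided in quadratic time, by Corollary~\ref{cor:threshold}. A constant number of further atoms makes the problem hard, but less so than the corresponding treewidth.

\begin{theorem}[Threshold for the number of atoms]\label{thm:atoms}
For every fixed $c\ge2$, provability of sequents of size $n$ with at most $\log^*n+c$ atoms is \coNP-complete.
\end{theorem}
\begin{proof}
For hardness, take a disjunctive normal form in $m\geq1$ variables, independent formulas $R_\ell$ for its $2m$ literals, and a new atom $q$. The goal is $q$. The hypotheses are $(R_x\impl q)\impl(R_{\neg x}\impl q)\impl q$ for each variable $x$, and $\{R_\ell\mid\ell\in D\}\impl q$ for each disjunct $D$. There are at most $\log^*(2m)+2\le\log^*n+2$ atoms.

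If the given formula is a tautology, $q$ is provable by a case distinction on each variable in turn. If an assignment $\beta$ falsifies it, apply Lemma~\ref{lem:prescribe} to a single world $w$ with $\mu(w)=\beta$, and let $q$ fail only at $w$. Then $w$ refutes $R_\ell\impl q$ for $\ell\in\beta$, and refutes $R_\ell$ for $\ell\notin\beta$. So it refutes a premise of every hypothesis, and we have a countermodel.

For membership, let $\seq\Gamma A$ be unprovable and have a set $X$ of $k\le\log^*n+c$ atoms. Take $u\in U(X)$ forcing $\Gamma$ and refuting $A$. For each world $v$ and each subformula $B\impl C$ of the sequent refuted at $v$, fix a witness $v'\ge v$ that forces $B$ and refutes $C$. Let $W$ be the closure of $\{u\}$ under witnesses. By induction on subformulas, restriction to $W$ preserves their truth values. So $W$ is a countermodel.

Put $d=\max(0,\log^*n-3)$. By Lemma~\ref{lem:size}, there are at most $2^k\tow(d+2)=O(n^2)$ worlds $v$ with $|F_v|\le d$. A step to a witness different from $v$ makes $F_v$ smaller. Hence every other world of $W$ is reached from $u$ in at most $k-d\le c+3$ steps, with at most $n$ choices each. Thus $W$ has polynomial size, and it can be guessed and checked in polynomial time.
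\end{proof}

\subsection{Finiteness of the set of inhabitants}

Deciding whether a type has finitely many inhabitants goes back to Ben-Yelles (see \cite[Chapter 8]{Hin97}) and is \PSPACE-complete \cite{Hir98}. Call a term \emph{repeating} if one of its applications properly contains another application of the same type. The following is a form of Ben-Yelles's stretching argument.

\begin{lemma}[Stretching]\label{lem:stretch}
A sequent has infinitely many inhabitants iff it has a repeating one.
\end{lemma}
\begin{proof}
In a non-repeating inhabitant, the nesting depth of applications is at most the number of atoms. Up to renaming of bound variables, there are finitely many such inhabitants. Conversely, let $u$ properly contain $u'$, both applications of type $p$. The free variables of $u$ are in scope at $u'$. Replacing $u'$ by a copy of $u$ gives a larger repeating inhabitant, and this can be iterated.
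\end{proof}

\begin{theorem}[Type finiteness]\label{thm:finite}
Finiteness of the set of inhabitants is decidable in time $O(\tow(4k+17)\cdot n)$ at treewidth $k$. It is \PSPACE-complete at pathwidth $\log^*n+2$.
\end{theorem}
\begin{proof}
For hardness, add $q_0\impl q_0$ to the sequent in the proof of Theorem~\ref{thm:lower}. The result has infinitely many inhabitants if it is provable, and none otherwise. Membership in \PSPACE{} also follows from the reduction below.

We reduce the existence of a repeating inhabitant of $\sigma=(\seq\Gamma A)$ to provability. Give subformula occurrences their usual polarities: $A$ is positive, hypotheses are negative, and polarity changes on the left of $\impl$. Take atoms $[C]^0,[C]^1,[C]^2$ for each occurrence $C$, and $p^0,p^1,p^2,p^*$ for each atom $p$ of $\sigma$. The sequent $\sigma'$ has goal $[A]^1$ and the following hypotheses, for $i\in\{0,1,2\}$:
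\[
\begin{array}{ll}
{[H]}^0&H\in\Gamma,\\
([B]^0\impl[D]^i)\impl[C]^i&C=B\impl D\text{ positive},\\
p^i\impl[C]^i&C\text{ a positive occurrence of }p,\\
{[B]}^i\impl[C]^0\impl[D]^i,\quad[B]^0\impl[C]^i\impl[D]^i&B=C\impl D\text{ negative},\\
{[B]}^0\impl(p^*\impl[C]^2)\impl[D]^1&B=C\impl D\text{ negative, with target }p,\\
{[B]}^i\impl p^i&B\text{ a negative occurrence of }p,\\
p^*\impl p^0\impl p^2&p\text{ an atom of }\sigma.
\end{array}
\]
Call an occurrence \emph{initial} if it is a member of $\Gamma$ or the left side of a positive implication. Every negative occurrence arises from a unique initial one by removing some leading premises. Let $\Delta\supseteq\Gamma$ be a set of initial occurrences and $M$ a set of atoms. Consider derivability from the hypotheses of $\sigma'$, the atoms $[B]^0$ for $B\in\Delta$, and the atoms $p^*$ for $p\in M$. We claim the following, where inhabitants are taken in context $\Delta$ and the statements about superscript $1$ assume $M=\emptyset$.
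\begin{enumerate}
\item Let $C$ be positive. Then $[C]^0$ is derivable iff $C$ has an inhabitant; $[C]^2$ iff it has one containing an application with type in $M$; and $[C]^1$ iff it has a repeating one. The same holds of $p^0,p^2,p^1$ and inhabitants of $p$.
\item Let $D$ arise from the initial occurrence $B$ by removing premises $C_1,\ldots,C_j$. Then $[D]^0$ is derivable iff $B\in\Delta$ and $C_1,\ldots,C_j$ have inhabitants. For $[D]^2$, one of these must in addition contain an application with type in $M$. For $[D]^1$, one of them must in addition be repeating or contain an application whose type is the target of $B$.
\end{enumerate}
From left to right, use induction on a long normal derivation. Its last step uses a hypothesis with the given target, and each hypothesis listed above preserves the stated meanings. The only atoms assumed on the way are some $[B]^0$, which enlarges $\Delta$, and some $p^*$, which changes $M$ from $\emptyset$ to $\{p\}$ on passing from superscript $1$ to $2$.

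From right to left, use induction on the terms. An abstraction uses the second and third lines. An application $x\,t_1\cdots t_m$ of type $p$ uses the fourth line once for each argument, and then the sixth; the nonzero superscript, if any, goes to the argument having the extra property. There are two exceptions. If the application repeats because an argument contains an application of type $p$, that argument is handled by the fifth line. If the application is itself the required one with type in $M$, the last line is used. Several variables declared for the same occurrence may be identified, as this affects none of the properties.

Taking $\Delta=\Gamma$ and $M=\emptyset$, Lemma~\ref{lem:stretch} shows that $\sigma'$ is provable iff $\sigma$ has infinitely many inhabitants. The size of $\sigma'$ is $O(n)$. To decompose it, replace each atom in a bag by its four copies, and attach syntax trees as in Proposition~\ref{prop:clausal}, with nine further atoms per bag. The width is at most $4k+12$, and Theorem~\ref{thm:upper} applies.
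\end{proof}

\section{Final remarks}\label{sec:final}

\textbf{Contribution.} Intuitionistic implication is tractable at every fixed treewidth, and the treewidth at which it regains its full complexity is $\log^*n$ up to an additive constant. One consequence concerns its use as a target language for \PSPACE{} problems. Every such problem reduces to sequents of pathwidth $\log^*n+2$, while no \PSPACE-hard problem reduces to treewidth $\log^*n-6$ unless $\PTIME=\PSPACE$. We have not optimized the constants, and the algorithm as stated is not meant for practical use.

\medskip
\textbf{Related work.} Finiteness of the implicational fragment over finitely many atoms is due to Diego \cite{Die66}, and the finite models are due to Urquhart \cite{Urq74} and de Bruijn \cite{dB75}. Passing consequences along a tree of subtheories, with interpolation as the justification, is the method of Amir and McIlraith \cite{AM05} for classical logic. Theorem~\ref{thm:upper} combines this method with those two ingredients, which make the messages finite.

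The closest complexity results concern QBF and modal logic. Chen \cite{Che04} proved QBF tractable when both treewidth and quantifier alternation are bounded. Pan and Vardi \cite{PV06} showed that the dependence is non-elementary unless $\PTIME=\mathsf{NP}$, and that QBF is \PSPACE-complete at $\log^*$ treewidth. Atserias and Oliva \cite{AO14} lowered this to a constant, so QBF has no threshold like ours. Praveen \cite{Pra13} proved satisfiability in the modal logic K fixed-parameter tractable in treewidth and modal depth together. Theorem~\ref{thm:upper} needs no second parameter. Achilleos, Lampis and Mitsou \cite{ALM12} obtained a tower lower bound for K in terms of modal depth, and the hardness half of Theorem~\ref{thm:atoms} is an intuitionistic relative of theirs.

\medskip
\textbf{Superficially similar work.} Generalized Geography is solvable in linear time at fixed treewidth \cite{Bod93}, and alternating one-tape machines that visit each cell boundedly often recognize regular languages \cite{CLO26,DNP26}. In both settings the rules bound the number of times a play crosses a separator. Proof search comes with no such rule, and here finiteness is a property of the logic: it is lost once disjunction is added.

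\medskip
\textbf{Future work.} The gap between $\log^*n-6$ and $\log^*n+2$ might hide intermediate complexity classes. It would also be useful to find natural restrictions on sequents under which the summaries that actually arise have elementary size.

\end{document}
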